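# A short proof of the Vankerschaver–Kanso–Marsden reduction theorem for a rigid body with point vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vankerschaver, Kanso and Marsden derived the two known Poisson structures for a disc interacting with point vortices by reduction by stages. We give a short, self-contained proof. The value of the stream function at a fluid particle is a one-form on configuration space, and its exterior derivative is minus the area form at that particle. The first reduced space therefore carries an uncoupled product form. The magnetic term, the two brackets and the map between them all come from changes of variables. The proof uses no connection, curvature or reduction theorem, and it applies to a body of any smooth shape.

## 1. Introduction

### Previous results

Shashikanth, Marsden, Burdick and Kelly [SMBK] and Borisov, Mamaev and Ramodanov [BMR] found two different Hamiltonian descriptions of a disc moving with point vortices in a planar ideal fluid. Shashikanth [S] found a Poisson map between them by direct calculation. Other body shapes were treated in [S, BMR2].

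Vankerschaver, Kanso and Marsden [VKM] explained these facts by reducing the canonical phase space of the body and the fluid. Their main result has four parts.

1. Symplectic reduction by particle relabelling gives a magnetic symplectic form on $T^*SE(2)\times\mathbb R^{2N}$.
2. Reduction by $SE(2)$ then gives the BMR bracket.
3. A shift by the momentum map turns this into the SMBK bracket plus a cocycle.
4. When the cocycle vanishes, the symplectic leaves are products of coadjoint orbits with the vortex space.

For the first stage, they construct the Neumann connection and compute its curvature. They then apply the cotangent bundle reduction theorem and Cartan's structure equation, after which the curvature term cancels. For the second stage, they compute the symplectic and Poisson structures in body coordinates for a general Lie group, before and after the shift.

The simplest later derivation of the first stage that I know is Weißmann's [W]. It also covers several bodies, which I do not treat. It avoids the curvature, but it takes the general shape of the reduced form from cotangent bundle reduction theory. It then identifies the magnetic term using Helmholtz's advection law and an asymptotic decoupling argument with layer potential estimates.

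### What is new

The contribution is the proof. The first stage follows from one identity (Lemma 1) and Green's formula. The second follows from a few lines of linear algebra (Lemma 2), which also give the general Lie group theorems of [VKM]. No reduction theorem, advection law or decoupling argument is used. Beyond calculus, the only input is the solvability of the Dirichlet problem. The proof covers any smooth body shape, and it gives the leaves for nonzero cocycle as well.

Several ideas are borrowed.

- Shifting a momentum level set by an invariant one-form is standard [AM, §4.3]. The simplification comes from choosing a one-form that does not involve the metric.
- Lemma 1 is a material form of Banyaga's identity for two-parameter Hamiltonian isotopies [B].
- Point vortices were interpreted as a coadjoint orbit in [MW].
- The momentum shift without magnetic terms is due to Krishnaprasad and Marsden [KM].

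None of these results is assumed below.

## 2. Setting and statement

### Conventions

Hamiltonian vector fields and brackets are defined by $i_{\mathcal X_k}\omega=dk$ and $\{f,k\}=df(\mathcal X_k)$. Let $\sigma=dx\wedge dy$. A planar vector field $u$ has *stream function* $\psi$ if $i_u\sigma=d\psi$, that is, $u=(\psi_y,-\psi_x)$. Counterclockwise circulation is positive, and the fluid has density 1.

Let $G=SE(2)$. An element $\xi=(\Omega,V_1,V_2)$ of its Lie algebra $\mathfrak g$ is a rigid vector field with stream function
$$h_\xi(x,y)=-\tfrac12\Omega(x^2+y^2)+V_1y-V_2x .$$
We write $z=(x,y)$ for points in space and $Z=(X,Y)=g^{-1}z$ for their body coordinates.

The reference body is bounded by a smooth Jordan curve, and $F$ is the closure of its exterior. Its inertia operator $\mathbb M_b:\mathfrak g\to\mathfrak g^*$ is symmetric and positive definite.

### The unreduced system

The configuration space $Q$ consists of pairs $(g,\varphi)$, where $g\in G$ and $\varphi:F\to gF$ is a diffeomorphism with $\varphi^*\sigma=\sigma$. We require $\varphi(a)-a$ and all its derivatives to be $O(|a|^{-2})$. This makes precise the decay condition of [VKM].

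A finite-dimensional family in $Q$ is *smooth* if it is jointly smooth and this decay holds locally uniformly, including for derivatives in the parameters. Identities between differential forms mean identities on every smooth family. No infinite-dimensional manifold theory is needed.

A tangent vector consists of $\xi=g^{-1}\dot g$ and a divergence-free field $u=\dot\varphi\circ\varphi^{-1}$. The field $u$ has the decay above, and its normal component on the boundary is that of the body. Its net flux through the boundary is therefore zero, so it has a unique stream function $\psi$ vanishing at infinity. Moreover $\psi=O(|z|^{-1})$. Thus tangent vectors are pairs
$$(\xi,\psi)\qquad\text{with }\ \psi\circ g-h_\xi\ \text{ constant on }\partial F. \tag{1}$$
Covectors are linear functionals of such pairs. The space $T^*Q$ carries the canonical one-form $\theta$ and the two-form $-d\theta$.

The relabelling group $\mathrm{Diff}=\{\kappa:(e,\kappa)\in Q\}$ acts by $\varphi\mapsto\varphi\circ\kappa$. This action leaves $(\xi,\psi)$ unchanged. The Lie algebra consists of the decaying stream functions $f$ that are constant on $\partial F$, and $f$ generates the tangent vector $(0,f\circ\varphi^{-1})$. The momentum map is therefore
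$$\langle\mathbf J(\alpha),f\rangle=\alpha(0,f\circ\varphi^{-1}).$$

Fix distinct interior points $a_1,\dots,a_N$ of $F$ and nonzero strengths $\Gamma_i$. Put
$$\Gamma=\sum_i\Gamma_i,\qquad \langle\mu,f\rangle=\sum_i\Gamma_if(a_i).$$
Section 4 confirms that $\mu$ describes point vortices with no circulation around the body.

The reduced space is $\mathcal M=\mathbf J^{-1}(\mu)/\mathrm{Diff}_\mu$. As in [VKM], the vortices are labelled, so $\mathrm{Diff}_\mu$ denotes the subgroup fixing every $a_i$. The reduced form is the two-form on $\mathcal M$ that pulls back to $-d\theta$ on $\mathbf J^{-1}(\mu)$.

### The classical data

For a smooth function $b$ on $\partial F$, let $Eb$ be the harmonic function on $F$ that vanishes at infinity and equals $b$ plus a constant on $\partial F$. To construct it, invert about an interior point of the body, solve the Dirichlet problem, and subtract the value at infinity.

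The function $Eb$ is smooth up to the boundary. It is $O(|Z|^{-1})$, and its derivatives are $O(|Z|^{-2})$. In particular, its gradient has zero flux through $\partial F$.

Write $D(v,w)=\int_F\nabla v\cdot\nabla w$. Kirchhoff's stream functions and the total inertia operator are
$$\Psi_\xi=Eh_\xi,\qquad \langle\mathbb M\zeta,\xi\rangle=\langle\mathbb M_b\zeta,\xi\rangle+D(\Psi_\zeta,\Psi_\xi).$$
We regard $h$ and $\Psi$ as functions with values in $\mathfrak g^*$.

Let $P$ be the connected manifold of tuples $\mathbf Z=(Z_1,\dots,Z_N)$ of distinct interior points of $F$. Give it the form $\omega_P=\sum_i\Gamma_i\,dX_i\wedge dY_i$. Set
$$n_i=-\frac1{2\pi}\log|\cdot-Z_i|,\qquad \chi=\sum_i\Gamma_i(n_i-En_i),\qquad W(\mathbf Z)=-\frac12\sum_i\Gamma_i\,(\chi-\Gamma_in_i)(Z_i).$$
Then $-\Delta\chi=\sum_i\Gamma_i\delta_{Z_i}$. On $\partial F$, the function $\chi$ is constant and its gradient has zero flux. So $\chi$ is the stream function of the vortices around a resting body with no circulation. The function $W$ is the Kirchhoff–Routh function.

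### The theorems

**Theorem A.**

**(a) First reduction.** The space $\mathcal M$ is the open subset $\{(g,\Pi,\mathbf z):g^{-1}\mathbf z\in P\}$ of $T^*G\times\mathbb R^{2N}$. Here $z_i=\varphi(a_i)$ and $\Pi=\mathbb M\zeta$, where $\zeta$ is the body velocity. With $\omega_{\rm can}=-d\langle\Pi,g^{-1}dg\rangle$, the reduced form is the symplectic form
$$\omega=\omega_{\rm can}+\sum_i\Gamma_i\Big(dx_i\wedge dy_i+d\langle\Psi(Z_i),g^{-1}dg\rangle\Big). \tag{2}$$
The kinetic energy, after removal of a divergent constant, is
$$H=\tfrac12\langle\Pi,\mathbb M^{-1}\Pi\rangle-W(\mathbf Z). \tag{3}$$
Both are invariant under the diagonal action of $G$. The quotient is $\mathcal M/G=\mathfrak g^*\times P$, with coordinates $(\Pi,\mathbf Z)$.

**(b) The shift and the SMBK bracket.** The momentum map of $G$, evaluated in the body frame, is
$$\ell=(A,L_1,L_2)=\Pi+\sum_i\Gamma_i(h-\Psi)(Z_i). \tag{4}$$
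In the coordinates $(\ell,\mathbf Z)$, the reduced bracket is
$$\{A,L_1\}=-L_2,\quad\{A,L_2\}=L_1,\quad\{L_1,L_2\}=-\Gamma,\quad\{X_i,Y_i\}=1/\Gamma_i, \tag{5}$$
and all other pairs of coordinates commute. This is the sum of the Lie–Poisson and vortex brackets, plus the non-equivariance cocycle $\Sigma(\xi,\xi')=-\Gamma(V_1V_2'-V_2V_1')$.

**(c) The BMR bracket.** Let $u_\xi$ be the field with stream function $h_\xi-\Psi_\xi$. In the coordinates $(\Pi,\mathbf Z)$, the same bracket is given by the vortex brackets together with
$$\{\Pi_\xi,Z_i\}=u_\xi(Z_i),\qquad \{\Pi_\xi,\Pi_\eta\}=-\ell_{[\xi,\eta]}+\Sigma(\xi,\eta)+\sum_i\Gamma_i\,\sigma(u_\xi,u_\eta)(Z_i). \tag{6}$$
The shift (4) is a Poisson isomorphism from (6) to (5). For a disc, (6) is the BMR bracket and (4) is Shashikanth's change of variables.

**(d) The leaves.** The symplectic leaves of (5) are the sets $\mathcal O\times P$. If $\Gamma=0$, then $\mathcal O$ is a coadjoint orbit: a cylinder $|L|=\text{const}>0$ or a point with $L=0$. If $\Gamma\neq0$, then $\mathcal O$ is a paraboloid $|L|^2+2\Gamma A=\text{const}$.

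We also prove the general form of the second stage considered in [VKM].

**Theorem B.** Let any Lie group $G$ act symplectically on any symplectic manifold $(P,\omega_P)$. Let $B$ be a closed, diagonally invariant two-form on $G\times P$ that restricts to $-\omega_P$ on $\{e\}\times P$. Suppose that $i_{\xi_{G\times P}}B=d\phi_\xi$ for some $\phi:G\times P\to\mathfrak g^*$.

Then $\omega_{\rm can}-B$ is symplectic on $T^*G\times P$. The reduced bracket on $\mathfrak g^*\times P$ is
$$\{f,k\}=-\langle\Pi,[\xi,\eta]\rangle+B(\xi_{G\times P},\eta_{G\times P})+\{f+\phi_\xi,\,k+\phi_\eta\}_P . \tag{7}$$
Here $B$ and $\phi$ are evaluated at $g=e$, and $\xi=\partial f/\partial\Pi$, $\eta=\partial k/\partial\Pi$ are held fixed in the last term. The shift $\ell=\Pi-\phi(e,\cdot)$ turns (7) into
$$\{f,k\}=-\langle\ell,[f_\ell,k_\ell]\rangle+\Sigma(f_\ell,k_\ell)+\{f,k\}_P, \tag{8}$$
where $f_\ell=\partial f/\partial\ell$ and $\Sigma(\xi,\eta)=B(\xi_{G\times P},\eta_{G\times P})-\phi_{[\xi,\eta]}$.

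## 3. The first reduction

For a particle label $a\in F$, define a one-form on $Q$ by
$$\lambda_a(\xi,\psi)=\psi(\varphi(a)).$$

**Lemma 1.** If $(x,y)=\varphi(a)$ denotes the position of the particle, then $d\lambda_a=-dx\wedge dy$.

*Proof.* Take a smooth family with parameters $s,t$, and regard $x,y$ as functions of $(s,t,a)$. Put $\lambda^s=\lambda_a(\partial_s)$ and $\lambda^t=\lambda_a(\partial_t)$. Let $d_a$ be the differential in $a$. The definition of a stream function says
$$d_a\lambda^s=x_s\,d_ay-y_s\,d_ax,\qquad d_a\lambda^t=x_t\,d_ay-y_t\,d_ax .$$
Differentiate the second equation in $s$ and the first in $t$, and subtract:
$$d_a(\partial_s\lambda^t-\partial_t\lambda^s)=x_t\,d_ay_s-y_t\,d_ax_s-x_s\,d_ay_t+y_s\,d_ax_t=-d_a(x_sy_t-x_ty_s).$$
Hence $\partial_s\lambda^t-\partial_t\lambda^s+x_sy_t-x_ty_s$ does not depend on $a$.

This expression tends to zero as $a\to\infty$. Indeed, $\lambda^s$ and $\lambda^t$ are integrals from infinity of forms that are $O(|a|^{-2})$ together with their parameter derivatives. So the expression vanishes. ∎

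The vectors $(0,f\circ\varphi^{-1})$ are exactly the tangent vectors with $\xi=0$, and $\lambda_a$ takes the value $f(a)$ on them. Thus $\mathbf J(\alpha)=\mu$ if and only if $\alpha-\sum_i\Gamma_i\lambda_{a_i}$ vanishes whenever $\xi=0$. Equivalently,
$$\alpha(\xi,\psi)=\langle p,\xi\rangle+\sum_i\Gamma_i\psi(z_i)\qquad\text{for some }p\in\mathfrak g^*. \tag{9}$$
The element $p$ is unique, because every $\xi$ occurs in (1): take $\psi=\Psi_\xi\circ g^{-1}$.

So $\mathbf J^{-1}(\mu)=Q\times\mathfrak g^*$, and on this set
$$\theta=\langle p,g^{-1}dg\rangle+\sum_i\Gamma_i\lambda_{a_i}.$$
Lemma 1 now gives
$$-d\theta=-d\langle p,g^{-1}dg\rangle+\sum_i\Gamma_i\,dx_i\wedge dy_i . \tag{10}$$

It remains to check that $(g,p,\mathbf z)$ are coordinates on $\mathcal M$. They are invariant under $\mathrm{Diff}_\mu$. They also separate orbits: if $(g,\varphi)$ and $(g,\varphi')$ have the same $\mathbf z$, then $\varphi^{-1}\circ\varphi'\in\mathrm{Diff}_\mu$.

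To see that all values occur, take a smooth path $(g_t,\mathbf z_t)$ in the connected set $\{g^{-1}\mathbf z\in P\}$. Using cutoffs with disjoint supports, choose a compactly supported, time-dependent stream function. Let it give the rigid velocity near the body and the constant velocity $\dot z_i$ near each $z_i$. Its flow preserves area and carries the body and the points along the path, so it lifts the path to $Q$. Starting from $(e,\mathrm{id})$, we reach every $(g,\mathbf z)$. Lifting the radial paths of a small chart gives smooth local sections, so the reduced form is unique.

Therefore $\mathcal M$ is an open subset of $T^*G\times\mathbb R^{2N}$, and **the reduced form is the uncoupled product form (10)**. In particular, it is symplectic.

## 4. Velocity and energy

We now express $p$ in terms of the body velocity. For a tangent vector $(\xi,\psi)$, put $w=\psi\circ g-\Psi_\xi$. By (1), $w$ is constant on $\partial F$. Green's formula gives
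$$D(\Psi_\zeta,w)=0,\qquad D(\chi,\Psi_\xi)=0,\qquad D(\chi,w)=\sum_i\Gamma_iw(Z_i). \tag{11}$$
In each case, the boundary term on $\partial F$ is a constant times a zero flux. The term on a large circle of radius $r$ is $O(r^{-1}\log r)$.

Consider the state with body velocity $\zeta$, vortices at $\mathbf Z$ and no circulation around the body. Its fluid stream function, in body coordinates, is $\Psi_\zeta+\chi$. Its momentum is the covector obtained by pairing in the kinetic energy metric. By (11), this covector is
$$\langle\mathbb M_b\zeta,\xi\rangle+D(\Psi_\zeta+\chi,\ \Psi_\xi+w)=\langle\mathbb M\zeta,\xi\rangle+\sum_i\Gamma_i\big(\psi(z_i)-\Psi_\xi(Z_i)\big).$$
This is (9) with
$$p=\Pi-\sum_i\Gamma_i\Psi(Z_i),\qquad \Pi=\mathbb M\zeta. \tag{12}$$
Since $\mathbb M$ is positive definite, these states make up exactly $\mathbf J^{-1}(\mu)$. Substituting (12) into (10) gives the magnetic form (2).

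By the middle identity in (11), the kinetic energy is $\frac12\langle\mathbb M\zeta,\zeta\rangle+\frac12\int|\nabla\chi|^2$. The last integral diverges, and we regularize it in the usual way. Remove from $F$ the discs of radius $\varepsilon$ about the vortices and the region $|Z|>1/\varepsilon$.

Each $\chi-\Gamma_in_i$ is smooth at $Z_i$, and $\chi=-\frac{\Gamma}{2\pi}\log|Z|+O(|Z|^{-1})$ at infinity. Green's formula on the remaining domain therefore gives
$$\frac12\int|\nabla\chi|^2=\frac12\oint\chi\,\partial_n\chi=-W(\mathbf Z)+\frac{\Gamma^2+\sum_i\Gamma_i^2}{4\pi}\log\frac1\varepsilon+o(1).$$
The divergent term does not depend on the state. Removing it leaves (3).

The diagonal action of $G$ preserves $\Pi$, $\mathbf Z$, $g^{-1}dg$ and $dx_i\wedge dy_i$. This completes the proof of Theorem A(a). ∎

## 5. The second reduction

The idea is to use the momentum map itself as a coordinate on the slice $g=e$.

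**Lemma 2.** Let a Lie group $G$ act on $M=G\times\mathfrak g^*\times P$ by left multiplication in the first factor. Let $\omega$ be a closed invariant two-form with $i_{\xi_M}\omega=dJ_\xi$ for some $J:M\to\mathfrak g^*$. On the slice $S=\{g=e\}$, suppose that

- $J$ equals the $\mathfrak g^*$-coordinate $\ell$, and
- $\omega$ restricts to the pullback of a symplectic form $\omega_P$ on $P$.

Then $\omega$ is symplectic, and invariant functions satisfy, on $S$,
$$\{f,k\}=\{f,k\}_P-\omega\big((f_\ell)_M,(k_\ell)_M\big). \tag{13}$$

*Proof.* At a point of $S$, write a tangent vector as $\mathcal X=\eta_M+(\rho,v)$, with $\eta\in\mathfrak g$, $\rho\in\mathfrak g^*$ and $v\in TP$. We solve $i_{\mathcal X}\omega=dk$.

On vectors tangent to $S$, the equation reads $\langle d\ell,\eta\rangle+i_v\omega_P=dk$. So $\eta=k_\ell$, and $v$ is the Hamiltonian vector field of $k(\ell,\cdot)$ on $P$.

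On a vector $\xi_M$, it reads $\omega(\eta_M,\xi_M)-\langle\rho,\xi\rangle=0$. This determines $\rho$.

The case $k=0$ shows that $\omega$ is nondegenerate along $S$, and hence everywhere by invariance. Finally, $df(\mathcal X)=\langle\rho,f_\ell\rangle+\{f,k\}_P$, which is (13). ∎

The canonical form $-d\langle p,g^{-1}dg\rangle$ on $T^*G$ vanishes on the fibre over $e$. It has momentum map $\langle p,\mathrm{Ad}_{g^{-1}}\xi\rangle$, obtained by inserting the generator of $\xi$ into the invariant one-form. Differentiating this along the generator of $\eta$ shows that, at $g=e$, the form takes the value $\langle p,[\xi,\eta]\rangle$ on the generators of $\xi$ and $\eta$.

**Proof of Theorem B.** The action identifies $T^*G\times P$ with $G\times S$, where $S=T_e^*G\times P$. On $S$, the form restricts to $\omega_P$ and the momentum map is $\ell=\Pi-\phi$. Also
$$\omega(\xi_M,\eta_M)=\langle\Pi,[\xi,\eta]\rangle-B(\xi_{G\times P},\eta_{G\times P})=\langle\ell,[\xi,\eta]\rangle-\Sigma(\xi,\eta).$$
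With the second expression, (13) is (8).

By the chain rule, $f_\ell=\partial f/\partial\Pi=\xi$. The $P$-differential of $f$ at fixed $\ell$ equals that of $f+\phi_\xi$ at fixed $\Pi$ and $\xi$. With the first expression, (13) is therefore (7). ∎

**Proof of Theorem A(b).** The form (10) is a product, so its momentum map is a sum:
$$J_\xi=\langle p,\mathrm{Ad}_{g^{-1}}\xi\rangle+\sum_i\Gamma_ih_\xi(z_i).$$
On the slice $g=e$, this equals (4) by (12), and the form restricts to $\omega_P$. Thus Lemma 2 applies in the coordinates $(g,\ell,\mathbf Z)$.

The basis fields $e_0=(-y,x)$, $e_1=(1,0)$, $e_2=(0,1)$ satisfy
$$\sigma(e_0,e_1)=-x=h_{e_2},\qquad\sigma(e_0,e_2)=-y=-h_{e_1},\qquad\sigma(e_1,e_2)=1 .$$
In $\mathfrak g$ we have $[e_0,e_1]=e_2$, $[e_0,e_2]=-e_1$ and $[e_1,e_2]=0$. Hence $\sigma(\xi,\xi')=h_{[\xi,\xi']}+V_1V_2'-V_2V_1'$. Summing over the factors of (10) gives, on the slice,
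$$\omega(\xi_{\mathcal M},\xi'_{\mathcal M})=\langle\ell,[\xi,\xi']\rangle+\Gamma(V_1V_2'-V_2V_1').$$
This identifies the cocycle $\Sigma$, and (13) becomes (5). ∎

**Proof of Theorem A(c).** By (4), $\Pi_\xi=\ell_\xi-K_\xi$, where $K_\xi=\sum_i\Gamma_i(h_\xi-\Psi_\xi)(Z_i)$. By (5), $\ell$ commutes with every function of $\mathbf Z$. The Hamiltonian vector field of $K_\xi$ on $P$ moves each $Z_i$ with velocity $u_\xi(Z_i)$. These three facts give (6). The shift is a Poisson isomorphism because (5) and (6) are one bracket written in two coordinate systems.

Now let the body be a disc of radius $R$, mass $m$ and moment of inertia $I$, with its centre and centre of mass at the origin. Put $r=|Z|$ and $c=m+\pi R^2$. Then
$$\Psi=\frac{R^2}{r^2}(0,Y,-X),\qquad \mathbb M=\operatorname{diag}(I,c,c).$$
With $\zeta=(\Omega,V)$, formula (4) is Shashikanth's change of variables
$$A=I\Omega-\frac12\sum_i\Gamma_ir_i^2,\qquad L=cV+\sum_i\Gamma_i\Big(1-\frac{R^2}{r_i^2}\Big)(Y_i,-X_i).$$
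The first formula in (6) becomes
$$c\begin{pmatrix}\{V_1,X_i\}&\{V_1,Y_i\}\\ \{V_2,X_i\}&\{V_2,Y_i\}\end{pmatrix}=\begin{pmatrix}1&0\\0&1\end{pmatrix}-\frac{R^2}{r_i^4}\begin{pmatrix}X_i^2-Y_i^2&2X_iY_i\\2X_iY_i&Y_i^2-X_i^2\end{pmatrix}.$$
The determinant of this matrix is $\sigma(u_{e_1},u_{e_2})(Z_i)=1-R^4/r_i^4$. The second formula in (6) therefore gives
$$c^2\{V_1,V_2\}=-\Gamma+\sum_i\Gamma_i\,\frac{r_i^4-R^4}{r_i^4}.$$
Together with $\{X_i,Y_i\}=1/\Gamma_i$, this is the BMR bracket in our sign convention (see Section 6). ∎

**Proof of Theorem A(d).** The structure (5) is the product of the connected symplectic manifold $P$ and a Poisson structure on $\mathbb R^3$. In the coordinates $(A,L_1,L_2)$, the latter is
$$\{f,k\}=-\det(\nabla C,\nabla f,\nabla k),\qquad C=\tfrac12|L|^2+\Gamma A .$$
Its Hamiltonian vector fields span $\ker dC$ where $dC\ne0$, and they vanish where $dC=0$. Its leaves are therefore the regular level sets of $C$, which are connected, and the individual critical points. Critical points occur only when $\Gamma=0$ and $L=0$. ∎

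The same paraboloids occur for a body with circulation and no vortices [VKM2].

## 6. Equations of motion and comparison of conventions

Write $H$ in the variables $(\ell,\mathbf Z)$, so that $\partial H/\partial\ell=(\Omega,V)$. With $(v_1,v_2)^\perp=(-v_2,v_1)$, the bracket (5) gives
$$\dot A=L_1V_2-L_2V_1,\qquad\dot L=(\Gamma V-\Omega L)^\perp,\qquad\Gamma_i\dot Z_i=-(\nabla_{Z_i}H)^\perp .$$
For a disc with non-rotating axes ($\Omega=0$) and $\Gamma=0$, these are the SMBK equations. The bracket (6) with the Hamiltonian (3) gives the BMR equations.

The formulas above follow one sign convention throughout. A reader comparing them with the arXiv text of [VKM] should note the following differences.

- That text has $\{X_i,Y_i\}=1/\Gamma_i$ in the SMBK bracket and $-1/\Gamma_i$ in the BMR table. The shift fixes $\mathbf Z$, so one of the two must be converted. Replacing each $\Gamma_i$ by $-\Gamma_i$ in our BMR formulas gives theirs.
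- Its disc stream functions and its shift are written with $R=1$.
- Formula (2) agrees with its computation of the magnetic form. In its final displayed formula, the stream function term has the opposite sign.
- Its versions of (7) and (8) differ in some signs. Its version of (7) also omits the Lie–Poisson term, which is needed already when $P$ is a point and $B=0$.
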